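\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\co}{\colon\thinspace}
\newcommand{\from}{\leftarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
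\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Mfld}{Mfld}
\DeclareMathOperator{\Disk}{Disk}
\DeclareMathOperator{\twobar}{Bar}
\DeclareMathOperator*{\colim}{colim}

\title{$\E_k$-colimits and $\E_{k+m}$-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Lawson identified certain pushouts of $\E_k$-algebras with relative tensors over enveloping $\E_{k+1}$-algebras. We show that this is the first member of a two-parameter family. If an $\E_k$-algebra carries $m$ further multiplications defined through arity $n$, then relative tensors over its enveloping $\E_{k+m}$-algebra are $\E_k$-algebra colimits of bar diagrams of length $n$. Neither presentability nor centralizers are needed, and the coefficients need only be $\E_k$-algebras. We also show that relative tensors take all colimits of $\E_{k+m}$-algebras to colimits of $\E_k$-algebras.

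Finally, we prove that all pushouts of $\E_k$-ring spectra ($k\geq1$) are relative tensors of their two ends exactly when $k=1$ or $k=\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A relative tensor $B\otimes_DR$ is the colimit of an infinite diagram, the two-sided bar construction. When $D$ is free, almost all of this diagram is redundant. For example, modules over a tensor algebra have two-term resolutions, and the classifying space of a James construction is a suspension.

Hill and Lawson found the same collapse among $\E_k$-algebras, where it can be read backwards as a way to calculate pushouts \cite[Theorem 6.3]{HiL}. They work in a presentable $\E_{k+1}$-monoidal $\infty$-category, with an $\E_{k+1}$-algebra $B$, an $\E_k$-algebra map $A\to B$, and an $\E_k$-algebra $R$ in $\LMod_B$. They prove that the pushout of
\begin{equation}\label{eq:HL}
 B\otimes R\from B\otimes A\otimes R\to B\otimes R
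\end{equation}
in $\E_k$-algebras in $\LMod_B$ is $B\otimes_{\E A}R$, where $\E A$ is the enveloping $\E_{k+1}$-algebra of $A$.

In that theorem one multiplication is adjoined to $A$, and no part of it is present beforehand. We will adjoin any number $m$ of multiplications, and allow them to be present already through any arity $n$. We call such a structure an \emph{$n$-partial $\E_m$-algebra}. For $m=1$ it is an $\A_n$-algebra in the sense of Stasheff, and for $n=1$ it is just a unit. Call a monoidal $\infty$-category \emph{admissible} if it has weakly contractible colimits and $\otimes$ preserves them in each variable.

\begin{theorem*}[\ref{thm:main}]
Let $k\geq0$ and $m,n\geq1$ be integers, and let $\mc C$ be an admissible $\E_{k+1}$-monoidal $\infty$-category, symmetric monoidal if $m>1$. Let $A$ be an $n$-partial $\E_m$-algebra in $\Alg_{\E_k}(\mc C)$, with enveloping $\E_{k+m}$-algebra $\E A$. Modules and colimits below are taken in $\Alg_{\E_k}(\mc C)$.
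\begin{enumerate}
\item If $m=1$, then for any right $\E A$-module $B$ and left $\E A$-module $R$ the relative tensor is the colimit of a punctured $(n+1)$-cube:
\[
 B\otimes_{\E A}R\simeq\colim_{\varnothing\neq S\subset\{0,\dots,n\}}B\otimes A^{\otimes(|S|-1)}\otimes R.
\]
\item If $\mc C$ is symmetric monoidal, then for any right module $N$ over $\partial\E A=\int_{S^{m-1}\times\R}\E A$ we have
\[
 N\otimes_{\partial\E A}\E A\simeq\colim_{\mc I_{\leq n}}N\otimes A^{\otimes J}.
\]
Here $\mc I_{\leq n}$ is the $\infty$-category of sets $J$ of at most $n$ disks in $\R^m$, which may appear, merge, or leave to infinity.
\end{enumerate}
\end{theorem*}

\begin{remark}
The case $m=n=1$ contains the theorem of Hill and Lawson and removes several of its hypotheses. The category need not be presentable, $B$ need not be an $\E_{k+1}$-algebra, $R$ need not be a $B$-module, and the pushout can be formed among all $\E_k$-algebras in $\mc C$. For $m>1$ we use the symmetry of $\mc C$ to define the coefficients, and we do not treat categories that are only $\E_{k+m}$-monoidal.
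\end{remark}

\subsection{Colimits and filtrations}

The proof has three steps. First, the category of $\E_k$-algebras in $\mc C$ is again admissible, and so it embeds in a presentable monoidal category without any change to weakly contractible colimits. This reduces everything to $k=0$.

Second, a decomposition of configuration spaces gives a pushout formula for $n=1$. This formula has a consequence for algebras that are not free in any sense.

\begin{theorem*}[\ref{thm:colimits}]
Let $\mc C$ be admissible symmetric monoidal, let $D$ be any $\E_{k+m}$-algebra, and let $N$ be a right $\partial D$-module in $\Alg_{\E_k}(\mc C)$. The functor
\[
 \Alg_{\E_{k+m}}(\mc C)_{/D}\to\Alg_{\E_k}(\mc C)_{N/},\qquad D'\mapsto N\otimes_{\partial D'}D'
\]
preserves all colimits. On the enveloping algebra of an $\E_k$-algebra $A$ it is given by the pushout of $\E_k$-algebras
\[
\begin{tikzcd}
 N\otimes(S^{m-1}\odot A)\ar[r]\ar[d]&N\ar[d]\\
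 N\otimes A\ar[r]&N\otimes_{\partial\E A}\E A,
\end{tikzcd}
\]
where $S^{m-1}\odot A$ is the colimit of the constant $S^{m-1}$-diagram of $\E_k$-algebras. The corresponding statements for $B\otimes_{D'}R$ hold in any admissible $\E_{k+1}$-monoidal $\mc C$.
\end{theorem*}

Third, we place a partial algebra $A$ in filtration $1$. The resulting filtered enveloping algebra is built from cells of filtration at most $n$. By the theorem just stated, the induced filtration of the relative tensor stops at stage $n$. That stage is the truncated bar construction of $A$.

\subsection{General pushouts}

These formulas produce colimits of particular shapes. One would like a tensor formula for the pushout of an arbitrary diagram $R\from A\to S$. This turns out to be impossible, even if we allow any associative ring as the base and ignore the multiplication on the answer.

\begin{theorem*}[\ref{thm:general}]
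For $1\leq k\leq\infty$ the following are equivalent.
\begin{enumerate}
\item For every diagram $R\from A\to S$ of $\E_k$-ring spectra, with pushout $P$, there are $\E_1$-ring maps $R\from D\to S$ and an equivalence of $(R,S)$-bimodules $R\otimes_DS\simeq P$ taking $1\otimes1$ to $1$.
\item $k=1$ or $k=\infty$.
\end{enumerate}
\end{theorem*}

The positive case $k=1$ is due to Land and Tamme \cite{LT}, and $k=\infty$ is classical. For every other $k$ we show that the coproduct of $\Q[x]/x^2$ and $\Q[w]$, with $|x|=0$ and $|w|=2$, is a counterexample.

\subsection{Earlier work}

Besides \cite{HiL}, the closest results concern augmented algebras. Lurie treats $m=n=1$ with unit coefficients in an admissible category \cite[Proposition 5.2.2.12, Corollary 5.2.2.13]{HA}. Heuts and Land deduce that the bar construction of augmented algebras preserves colimits and that $\twobar^m(\E A)\simeq\Sigma^mA$ \cite[Theorem 2.4, Corollary 2.6]{HeL}. Our proof of Theorem~\ref{thm:cocontinuous} follows their argument.

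For $k=0$ and $\mc C$ stable, Theorem~\ref{thm:colimits} is a form of Francis's cofiber sequence for the cotangent complex \cite[Theorem 1.1]{Fr}. The decomposition of configuration spaces behind it goes back to McDuff \cite{McD}; compare also \cite[\S 5.3.3]{HA}.

In spaces, the relation between $\A_n$-structures and truncated bar constructions is the theory of projective spaces \cite{St,Ts}. The categories $\mc I_{\leq n}$ give a version of the cardinality filtration of Ayala and Francis \cite{AF19}. Placing an algebra in filtration $1$ is a standard device, used for instance in \cite{GKRW,ACBH}.

\section{Contractible colimits}\label{sec:contractible}

We use the language of \cite{HTT,HA}. All colimits are homotopy colimits, and \emph{presentable monoidal} includes the requirement that $\otimes$ preserves colimits in each variable. Until the end of Section~\ref{sec:filtrations} we work in one of two cases.
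\begin{itemize}
\item In the \emph{two-sided case}, $m=1$ and $\mc V$ is an admissible monoidal $\infty$-category.
\item In the \emph{symmetric case}, $m\geq1$ and $\mc V$ is an admissible symmetric monoidal $\infty$-category. In this case ``monoidal'' always means symmetric monoidal.
\end{itemize}

\begin{reminder}\label{rem:W}
After passing to a larger universe, there is a presentable monoidal $\infty$-category $\mc W$ and a fully faithful monoidal functor $\mc V\to\mc W$ that preserves small weakly contractible colimits. It is obtained by adjoining all colimits while keeping the weakly contractible ones: see \cite[Proposition 5.3.6.2]{HTT} and \cite[Proposition 4.8.1.10, Variant 4.8.1.11]{HA}. We fix $\mc W$ and regard $\mc V$ as a subcategory.
\end{reminder}

\begin{reminder}\label{rem:partial}
Say that a map of $\infty$-operads is an \emph{equivalence through arity $n$} if it is an equivalence on spaces of colors and on spaces of operations of arity $0,\dots,n$. Dubey and Liu show that restriction of unital $\infty$-operads to arities at most $n$ has a fully faithful left adjoint, given by left Kan extension \cite{DL}. Hence there is a unital $\infty$-operad $L_n\E_m$ over $\E_m$ such that:
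\begin{enumerate}
\item $L_n\E_m\to\E_m$ is an equivalence through arity $n$;
\item $\Map(L_n\E_m,-)$ inverts every map of unital $\infty$-operads that is an equivalence through arity $n$.
\end{enumerate}
The construction does not depend on the universe. We have $L_1\E_m=\E_0$, and $L_n\E_1$ is the unital operad $\A_n$.
\end{reminder}

\begin{definition}
An \emph{$n$-partial $\E_m$-algebra} is an algebra over $L_n\E_m$. The \emph{enveloping algebra} functor $A\mapsto\E A$ is left adjoint to restriction from $\E_m$-algebras to $n$-partial $\E_m$-algebras.
\end{definition}

This left adjoint exists in $\mc W$. The next lemma shows that it also exists in $\mc V$, and that we may calculate in either category.

\begin{lemma}\label{lem:closed}
If $A$ is an $n$-partial $\E_m$-algebra in $\mc V$, then its enveloping algebra in $\mc W$ lies in $\mc V$. The subcategory $\Alg_{\E_m}(\mc V)\subset\Alg_{\E_m}(\mc W)$ is closed under small colimits.
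\end{lemma}

\begin{proof}
The algebra $\E A$ is an operadic left Kan extension \cite[\S 3.1.3]{HA}. Its underlying object is a colimit of tensor powers of $A$, indexed by the objects of $(L_n\E_m)^\otimes$ equipped with an active map to $\br1$ in $\E_m^\otimes$. Both operads are unital, so $\br0$ is initial in this indexing category. The colimit is therefore weakly contractible and lies in $\mc V$.

For the second claim take $n=1$, and let $G\co\Alg_{\E_m}(\mc W)\to\mc W_{\unit/}$ be the forgetful functor. It is conservative and preserves sifted colimits, so each algebra is naturally the realization $|(\E G)^{\bullet+1}D|$. The colimit of a $K$-shaped diagram $\{D_i\}$ in $\Alg_{\E_m}(\mc V)$ is thus a realization of the algebras
\[
 \E\bigl(\colim_iG(\E G)^pD_i\bigr).
\]
The inner colimit is formed in $\mc W_{\unit/}$, so it is a colimit in $\mc W$ over the weakly contractible cone $K^\triangleleft$. Hence every step stays in $\mc V$.
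\end{proof}

\section{Relative tensors}\label{sec:tensors}

In this section we describe the relative tensors in both cases by a single kind of diagram.

\begin{reminder}
Let $\Mfld$ be the $\infty$-category of framed $m$-manifolds and framed embeddings, with mapping spaces $\Emb$, symmetric monoidal under disjoint union. Let $\Disk$ be the full subcategory on the manifolds $J\times\R^m$ with $J$ finite. Then $\Emb(J\times\R^m,M)$ is equivalent to the ordered configuration space $\Conf_J(M)$. An $\E_m$-algebra $D$ in a presentable symmetric monoidal $\mc W$ is a symmetric monoidal functor on $\Disk$. Its left Kan extension $M\mapsto\int_MD$ is again symmetric monoidal. On free algebras,
\begin{equation}\label{eq:freehomology}
 \int_M\Free_{\E_m}(X)\simeq\coprod_{j\geq0}\bigl(\Conf_j(M)\otimes X^{\otimes j}\bigr)_{h\Sigma_j},
\end{equation}
compatibly with embeddings and disjoint unions \cite[\S 3, Proposition 5.5]{AF15}.

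Concentric stacking makes $Z=\R^m\smallsetminus0\cong S^{m-1}\times\R$ an $\E_1$-algebra in $\Mfld$. It makes $\R^m$ a left $Z$-module, with $Z$ acting from the outside. Hence $\partial D=\int_ZD$ is an $\E_1$-algebra and $D$ is a left $\partial D$-module. If $D$ lies in $\mc V$ then so does $\partial D$, because $\Disk_{/Z}$ has an initial object.
\end{reminder}

\begin{definition}
Let $D$ be an $\E_m$-algebra. In the two-sided case, \emph{coefficients} for $D$ are a pair $N=(B,R)$ of a right and a left $D$-module, and we write
\[
 N\br X=B\otimes X\otimes R,\qquad T(N,D)=B\otimes_DR.
\]
In the symmetric case, \emph{coefficients} for $D$ are a right $\partial D$-module $N$, and we write
\[
 N\br X=N\otimes X,\qquad T(N,D)=N\otimes_{\partial D}D.
\]
Coefficients restrict along algebra maps $D'\to D$, and we keep the name $N$ for the restriction. Note that $T(N,\unit)=N\br\unit$.
\end{definition}

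By a \emph{bulk module} over $D$ we mean a $D$-bimodule in the two-sided case and a left $\partial D$-module in the symmetric case. We write $\Phi(X)$ for the free bulk module on $X$. The algebra $D$ is itself a bulk module. Coefficients $N$ define a colimit-preserving functor on bulk modules in $\mc W$, namely $B\otimes_D(-)\otimes_DR$ or $N\otimes_{\partial D}(-)$. We call this \emph{tensoring with $N$}. It takes $\Phi(X)$ to $N\br X$ and $D$ to $T(N,D)$.

\begin{definition}
We define an $\infty$-category $\mc I$, each of whose objects has a finite set $J$ of \emph{slots}, and a diagram $\twobar(N,D)\co\mc I\to\mc W$ with values $N\br{D^{\otimes J}}$.

In the two-sided case $\mc I=\Delta^{op}$, the slots of $[j]$ are $\{1,\dots,j\}$, and the diagram is the usual bar construction.

In the symmetric case, let $\mc K\subset\LMod_Z(\Mfld)$ be the full subcategory of free modules $O_J=Z\amalg(J\times\R^m)$, and let $\mc I=\mc K_{/\R^m}$. The slots of $O_J\to\R^m$ are $J$, and the diagram is $O\mapsto N\otimes_{\partial D}\int_OD$.

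Let $\mc I_{\leq n}$ be the full subcategory of objects with at most $n$ slots.
\end{definition}

The object with no slots is initial, so $\mc I$ and $\mc I_{\leq n}$ are weakly contractible. All these constructions are natural in $(N,D)$ and commute with colimit-preserving monoidal functors.

\begin{lemma}\label{lem:bar}
The colimit of $\twobar(N,D)$ is $T(N,D)$. The functor $T(N,-)$ on $\Alg_{\E_m}(\mc W)_{/D}$ preserves sifted colimits.
\end{lemma}

\begin{proof}
In the two-sided case the first claim is the definition. In the symmetric case it suffices to show that $\colim_{O\in\mc I}\int_OD\to D$ is an equivalence in $\mc W$, and then to tensor with $N$. The object $\int_MD$ is a colimit-preserving functor of the presheaf $\Emb(-,M)$ on $\Disk$. So we need only check that
\[
 \colim_{O\in\mc I}\Emb(I\times\R^m,O)\to\Emb(I\times\R^m,\R^m)
\]
is an equivalence for each finite set $I$. Since $O_I$ is free, this map is
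\[
 \colim_{O\in\mc K_{/\R^m}}\Map_Z(O_I,O)\to\Map_Z(O_I,\R^m).
\]
It is an equivalence because a presheaf on $\mc K$ is the colimit of the representables over it.

The second claim follows because $D'\mapsto N\br{(D')^{\otimes J}}$ preserves sifted colimits.
\end{proof}

Suppose that $c\in\mc I$ has slots $J$. Each subset $S\subset J$ determines an object $c_S$ over $c$ with slots $S$. In the two-sided case it is given by the degeneracy that inserts units in the slots outside $S$, and in the symmetric case by $O_S\subset O_J$. The bar diagram takes the cube $S\mapsto c_S$ to the cube of unit insertions $S\mapsto N\br{D^{\otimes S}}$. Let $P_n(J)$ be the poset of subsets of $J$ with at most $n$ elements.

\begin{lemma}\label{lem:cofinal}
The functor $P_n(J)\to\mc I_{\leq n}\times_{\mc I}\mc I_{/c}$ given by $S\mapsto c_S$ is cofinal.
\end{lemma}

\begin{proof}
Let $b\to c$ be a map, where $b$ has at most $n$ slots. In the two-sided case it is a monotone map $\phi\co[j]\to[i]$, and we let $S_0=\{s:\phi(s-1)<\phi(s)\}$. In the symmetric case it is an embedding $I\times\R^m\to O_J$, and we let $S_0\subset J$ be the set of disks that it meets. In either case $|S_0|\leq n$. The space of factorizations of $b\to c$ through $c_S$ is contractible if $S\supset S_0$ and empty otherwise; in the symmetric case this holds because $\Emb(I\times\R^m,O_S)\to\Emb(I\times\R^m,O_J)$ is an inclusion of components. The comma category under $b$ is thus a poset with least element $S_0$, and \cite[Theorem 4.1.3.1]{HTT} applies.
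\end{proof}

\section{Tensors over free algebras}\label{sec:free}

In this section $n=1$, so $\E$ is defined on $\Alg_{\E_0}(\mc W)=\mc W_{\unit/}$. For a space $K$, let $K\odot A$ be the colimit in $\mc W_{\unit/}$ of the constant $K$-diagram at $A$. It lies in $\mc V$ if $A$ does.

Suppose that $D$ is an $\E_m$-algebra and $A\to D$ is a map under $\unit$. There is a natural square under $\unit$
\[
\begin{tikzcd}
 S^{m-1}\odot A\ar[r]\ar[d]&\Phi(\unit)\ar[d]\\
 A\ar[r]&D
\end{tikzcd}
\]
whose right side is a map of bulk modules. In the two-sided case, the top map $A\amalg_\unit A\to D\otimes D$ includes the two copies of $A$ into the two factors, and the unit laws make the square commute. In the symmetric case, we evaluate the natural map $\Emb(\R^m,M)\odot A\to\int_MD$ on the $Z$-module map $Z\to\R^m$.

Extending over the free functor, and then tensoring with $N$, gives natural squares
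\begin{equation}\label{eq:squares}
\begin{tikzcd}[column sep=small]
 \Phi(S^{m-1}\odot A)\ar[r]\ar[d]&\Phi(\unit)\ar[d]&&N\br{S^{m-1}\odot A}\ar[r]\ar[d]&N\br\unit\ar[d]\\
 \Phi(A)\ar[r]&D&&N\br A\ar[r]&T(N,D).
\end{tikzcd}
\end{equation}

\begin{proposition}\label{prop:pushout}
If $D=\E A$, then the right-hand square of \eqref{eq:squares} is a pushout in $\mc W$, for all coefficients $N$.
\end{proposition}

\begin{proof}
First let $A=\unit\amalg X$, so that $D=\Free_{\E_m}(X)$. We show that the left-hand square is a pushout. Its left side is the coproduct of the identity of $\Phi(\unit)$ with $\Phi(S^{m-1}\otimes X)\to\Phi(X)$, so it is enough to consider
\begin{equation}\label{eq:reduced}
\begin{tikzcd}
 \Phi(S^{m-1}\otimes X)\ar[r]\ar[d]&\Phi(\unit)\ar[d]\\
 \Phi(X)\ar[r]&D.
\end{tikzcd}
\end{equation}
Pushouts of bulk modules are detected in $\mc W$. The square is preserved by colimit-preserving monoidal functors, so we may assume that $\mc W$ is the free presentable monoidal $\infty$-category on $X$.

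In the two-sided case this is the category of $\N$-graded spaces, with $X$ a point in grading $1$. In grading $j$, the space $D$ is a point. The space $\Phi(\unit)$ is the set of $j+1$ gaps in a word of length $j$, and $\Phi(X)$ is the set of its $j$ letters. The upper left corner joins each letter to the two adjacent gaps. The pushout is a linear graph, which is contractible.

In the symmetric case $\mc W$ is the category of symmetric sequences of spaces. Evaluate \eqref{eq:reduced} on a finite set $I$. For $I=\varnothing$ the left corners are empty and the right corners are points, so assume that $I$ is nonempty. The actions of $Z$ on $Z$ and on $\R^m$, and the linearity of $Z\to\R^m$, are represented by the square of inclusions
\[
\begin{tikzcd}
 \{|v|>1\}\amalg\{0<|v|<1\}\ar[r]\ar[d]&\R^m\smallsetminus0\ar[d]\\
 \{|v|>1\}\amalg\{|v|<1\}\ar[r]&\R^m.
\end{tikzcd}
\]
By \eqref{eq:freehomology}, we obtain \eqref{eq:reduced} by applying $\Conf_I$ and keeping, on the left, the components with exactly one point in the inner piece. Let $Y\subset\Conf_I(\R^m)$ consist of the configurations that avoid the origin. Let $Y'$ consist of those with one point of norm less than $1$ and all other points of norm greater than $1$. Our square is
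\[
\begin{tikzcd}
 Y\cap Y'\ar[r]\ar[d]&Y\ar[d]\\
 Y'\ar[r]&\Conf_I(\R^m).
\end{tikzcd}
\]

Let $Y''\supset Y'$ consist of the configurations with a unique point of least norm. On $Y''$ let $r_1<r_2$ be the two smallest norms, with $r_2=r_1+1$ if $|I|=1$. Scaling by $2/(r_1+r_2)$ maps $Y''$ into $Y'$. Moving the scale factor linearly to $1$ gives a homotopy that preserves each of $Y''$, $Y'$ and $Y\cap Y''$. So $Y'\to Y''$ and $Y\cap Y'\to Y\cap Y''$ are homotopy equivalences. The open sets $Y$ and $Y''$ cover $\Conf_I(\R^m)$, and hence the square is a homotopy pushout.

Tensoring with $N$ proves the proposition for $A=\unit\amalg X$. A general $A$ is the realization of a simplicial object $A_\bullet$ in $\mc W_{\unit/}$ whose terms have this form. Then $\E A=|\E A_\bullet|$, and we restrict $N$ to each $\E A_p$. All four corners of the right-hand square commute with this realization, the lower right one by Lemma~\ref{lem:bar}. The result follows.
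\end{proof}

\begin{theorem}\label{thm:cocontinuous}
For any $\E_m$-algebra $D$ in $\mc W$ and coefficients $N$, the functor
\[
 T(N,-)\co\Alg_{\E_m}(\mc W)_{/D}\to\mc W_{N\br\unit/}
\]
preserves all colimits. The same holds with $\mc V$ in place of $\mc W$.
\end{theorem}

\begin{proof}
The functors $A\mapsto N\br A$ and $A\mapsto N\br{S^{m-1}\odot A}$ from $(\mc W_{\unit/})_{/D}$ to $\mc W_{N\br\unit/}$ preserve colimits. So does the constant functor at the initial object $N\br\unit$. By Proposition~\ref{prop:pushout}, their pushout is $A\mapsto T(N,\E A)$, which therefore preserves colimits. In particular $T(N,-)$ preserves coproducts of enveloping algebras.

Any two algebras over $D$ are realizations of simplicial objects whose terms are enveloping algebras, and their coproduct is the realization of the termwise coproduct. By Lemma~\ref{lem:bar}, $T(N,-)$ preserves this coproduct. It also preserves the initial object and sifted colimits, and hence all colimits.

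The statement for $\mc V$ follows from Lemma~\ref{lem:closed}, since $\mc V_{N\br\unit/}$ is closed under small colimits in $\mc W_{N\br\unit/}$.
\end{proof}

The results of this section and the last apply to any presentable monoidal $\infty$-category in place of $\mc W$. We will next apply them to filtered objects.

\section{Filtrations}\label{sec:filtrations}

Fix $n\geq1$ and write $\mc Q=L_n\E_m$. We begin by showing that maps of $\mc Q$-algebras only involve $n$ tensor factors at a time.

\begin{lemma}\label{lem:arity}
Let $A$ be a $\mc Q$-algebra and $f\co D\to D'$ a map of $\mc Q$-algebras in a monoidal $\infty$-category $\mc X$. Suppose that $\Map_{\mc X}(A^{\otimes j},f)$ is an equivalence for $0\leq j\leq n$. Then $\Map_{\mc Q}(A,D)\to\Map_{\mc Q}(A,D')$ is an equivalence.
\end{lemma}

\begin{proof}
Give $\Fun(\Delta^1,\mc X)$ the pointwise tensor product. Pull its source-target map back along the $\mc Q$-algebra $(A,D)$ in $\mc X\times\mc X$. This gives a map of $\infty$-operads $\mc O_D\to\mc Q$ whose space of sections is $\Map_{\mc Q}(A,D)$. The colors of $\mc O_D$ are the maps $a\co A\to D$ in $\mc X$. The operations $(a_1,\dots,a_j)\to a$ over $\mu\in\mc Q(j)$ are the paths from $a\circ\mu_A$ to $\mu_D\circ\bigotimes a_i$ in $\Map_{\mc X}(A^{\otimes j},D)$. Composition with $f$ gives a map $\mc O_D\to\mc O_{D'}$ over $\mc Q$, and by hypothesis it is an equivalence through arity $n$.

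Maps from the unital operad $\mc Q$ to an operad $\mc O$ are the same as maps to its unitalization \cite[\S 2.3.1]{HA}. A color of the unitalization is a color of $\mc O$ with a chosen nullary operation. Its spaces of $j$-ary operations are fibers of the maps from $j$-ary to nullary operations of $\mc O$ given by these choices. So unitalization preserves equivalences through arity $n$.

By Reminder~\ref{rem:partial}, $\Map(\mc Q,\mc O_D)\to\Map(\mc Q,\mc O_{D'})$ is an equivalence. We conclude by taking fibers over the identity in $\Map(\mc Q,\mc Q)$.
\end{proof}

\begin{reminder}
Let $\Fil(\mc W)$ be the category of sequences $F_0X\to F_1X\to\cdots$ in $\mc W$. It is presentable monoidal under the Day convolution
\[
 F_i(X\otimes Y)=\colim_{p+q\leq i}F_pX\otimes F_qY.
\]
The functors $F_0$ and $\colim$ to $\mc W$, and the constant functor $\kappa\co\mc W\to\Fil(\mc W)$, are monoidal and preserve colimits. Tensor products with constant objects are computed degreewise.

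A map is an \emph{$n$-equivalence} if it is an equivalence on $F_i$ for $i\leq n$. These maps are closed under tensor products. An object is \emph{$n$-skeletal} if $F_iX\to F_{i+1}X$ is an equivalence for $i\geq n$. These objects are closed under colimits and retracts. They are the left Kan extensions from $\{0,\dots,n\}$, so $f$ is an $n$-equivalence if and only if $\Map(X,f)$ is an equivalence for all $n$-skeletal $X$.
\end{reminder}

The functor $F_0$ has a lax monoidal right adjoint $\rho(X)=(X\to\ast\to\ast\to\cdots)$. For a $\mc Q$-algebra $A$ in $\mc W$, we can therefore form the filtered $\mc Q$-algebra
\[
 \tilde A=\kappa A\times_{\rho A}\rho\unit=(\unit\to A=A=\cdots).
\]
It comes with an algebra map $\tilde A\to\kappa A$ that is an equivalence on colimits.

\begin{lemma}\label{lem:powers}
There are equivalences $F_i(\tilde A^{\otimes J})\simeq\colim_{S\in P_i(J)}A^{\otimes S}$, natural in $i$ and in inclusions of finite sets $J$. If $|J|\leq n$, then $\tilde A^{\otimes J}$ is $n$-skeletal and $F_n(\tilde A^{\otimes J})\simeq A^{\otimes J}$.
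\end{lemma}

\begin{proof}
The left side is the colimit of $\bigotimes_{s\in J}F_{p_s}\tilde A$ over the poset of $p\in\N^J$ with $\sum p_s\leq i$. This diagram factors through the map to $P_i(J)$ that takes $p$ to its support. That map has a left adjoint, taking a subset to its indicator function, and so it is cofinal. If $i\geq|J|$, then $J$ is final in $P_i(J)$.
\end{proof}

\begin{lemma}\label{lem:low}
The map $\tilde A\to\E\tilde A$ is an $n$-equivalence.
\end{lemma}

\begin{proof}
We prove this for every filtered $\mc Q$-algebra that is \emph{connected}, meaning that $\unit\to F_0$ is an equivalence. Consider the functor that takes a connected algebra to its underlying filtered object, with $F_0$ replaced by the initial object $\varnothing$. It is conservative and preserves realizations. Its left adjoint takes a filtered object $X$ with $F_0X=\varnothing$ to $\Free_{\mc Q}(X)$. Hence every connected algebra is a realization of such free algebras \cite[Proposition 4.7.3.14]{HA}. Both $\E$ and the forgetful functors preserve realizations, so it suffices to treat $\Free_{\mc Q}(X)$.

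In that case the map is
\[
 \coprod_j\bigl(\mc Q(j)\otimes X^{\otimes j}\bigr)_{h\Sigma_j}\to\coprod_j\bigl(\E_m(j)\otimes X^{\otimes j}\bigr)_{h\Sigma_j}.
\]
(In the two-sided case the summands mean $\mc Q(j)_{h\Sigma_j}\otimes X^{\otimes j}$ and $X^{\otimes j}$.) It is an equivalence on the summands with $j\leq n$. The other summands are initial in filtrations at most $n$, because $F_i(X^{\otimes j})=\varnothing$ for $j>i$.
\end{proof}

Now let $N$ be coefficients for $\E A$. Then $\kappa N$ gives coefficients for $\kappa\E A$, which we restrict along $\E\tilde A\to\kappa\E A$.

\begin{proposition}\label{prop:skeletal}
The filtered object $T(\kappa N,\E\tilde A)$ is $n$-skeletal.
\end{proposition}

\begin{proof}
Let $\mc S\subset\Alg_{\E_m}(\Fil(\mc W))$ be the full subcategory generated under colimits by the algebras $\Free_{\E_m}(X)$ with $X$ an $n$-skeletal object. We claim that $T(\kappa N,D)$ is $n$-skeletal for every $D\in\mc S$ and every algebra map $D\to\kappa\E A$. For $D=\Free_{\E_m}(X)$, Proposition~\ref{prop:pushout} applied to $\unit\amalg X$ writes it as a pushout of $n$-skeletal objects. By Theorem~\ref{thm:cocontinuous}, the class of algebras $D$ satisfying the claim is closed under colimits. This proves the claim.

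Since $\mc W$ is presentable, $\mc S$ is generated under colimits by a set of objects, and its inclusion has a right adjoint. Let $f\co D\to\E\tilde A$ be the counit, with $D\in\mc S$. For $n$-skeletal $X$, the functor $\Map_{\E_m}(\Free_{\E_m}(X),-)\simeq\Map(X,-)$ inverts $f$. By Lemma~\ref{lem:powers} this applies to $X=\tilde A^{\otimes j}$ for $j\leq n$. Lemma~\ref{lem:arity} then shows that $f$ is inverted by
\[
 \Map_{\mc Q}(\tilde A,-)\simeq\Map_{\E_m}(\E\tilde A,-).
\]
So $f$ has a section. Therefore $T(\kappa N,\E\tilde A)$ is a retract of the $n$-skeletal object $T(\kappa N,D)$.
\end{proof}

\begin{definition}\label{def:truncated}
The \emph{truncated bar diagram} $\twobar_n(N,A)$ is the restriction of $F_n\twobar(\kappa N,\E\tilde A)$ to $\mc I_{\leq n}$.
\end{definition}

By Lemmas~\ref{lem:powers} and~\ref{lem:low}, its value on an object with slots $J$ is $N\br{A^{\otimes J}}$. A morphism of $\mc I_{\leq n}$ lets some of the factors act on $N$, and multiplies the others in groups by operations of arity at most $n$. These multiplications are the given ones on $A$, because $\kappa A\from\tilde A\to\E\tilde A$ are maps of $\mc Q$-algebras. The filtration serves only to make the diagram coherent. The map $\E\tilde A\to\kappa\E A$ gives a natural transformation
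\begin{equation}\label{eq:comparison}
 \twobar_n(N,A)\to\twobar(N,\E A)|_{\mc I_{\leq n}},
\end{equation}
which is induced on each object by $A\to\E A$.

\begin{theorem}\label{thm:truncated}
For any $n$-partial $\E_m$-algebra $A$ in $\mc V$ and any coefficients $N$ for $\E A$ in $\mc V$, the map \eqref{eq:comparison} induces an equivalence
\[
 \colim_{\mc I_{\leq n}}\twobar_n(N,A)\to T(N,\E A).
\]
\end{theorem}

\begin{proof}
The diagram lies in $\mc V$ and $\mc I_{\leq n}$ is weakly contractible, so we may work in $\mc W$. The functor $\colim\co\Fil(\mc W)\to\mc W$ preserves enveloping algebras and relative tensors, so it takes $T(\kappa N,\E\tilde A)$ to $T(N,\E A)$. Write $H=F_n\twobar(\kappa N,\E\tilde A)$. By Proposition~\ref{prop:skeletal} and Lemma~\ref{lem:bar},
\[
 \colim_{\mc I}H\simeq F_nT(\kappa N,\E\tilde A)\simeq T(N,\E A).
\]

It remains to show that $H$ is left Kan extended from $\mc I_{\leq n}$. Let $c$ have slots $J$. By Lemma~\ref{lem:cofinal}, we must show that $\colim_{S\in P_n(J)}H(c_S)\to H(c)$ is an equivalence. By Lemma~\ref{lem:low}, this map is obtained by applying $N\br-$ to
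\[
 \colim_{S\in P_n(J)}F_n(\tilde A^{\otimes S})\to F_n(\tilde A^{\otimes J}).
\]
This is an equivalence by Lemma~\ref{lem:powers}.
\end{proof}

\section{Algebras in algebras}\label{sec:Ek}

\begin{reminder}\label{rem:Ek}
If $\mc C$ is an admissible $\E_{k+1}$-monoidal $\infty$-category, then $\mc V=\Alg_{\E_k}(\mc C)$ is an admissible monoidal $\infty$-category \cite[Proposition 5.1.2.9]{HA}; see also \cite[Lemma 2.1]{HeL}. It is symmetric monoidal if $\mc C$ is. Its unit is initial, so $\mc V_{\unit/}\simeq\mc V$. In each of our two cases, Dunn additivity gives $\Alg_{\E_m}(\mc V)\simeq\Alg_{\E_{k+m}}(\mc C)$ \cite[Theorem 5.1.2.2]{HA}. The forgetful functor $\mc V\to\mc C$ is monoidal and preserves sifted colimits, so relative tensors in $\mc V$ are calculated in $\mc C$.
\end{reminder}

\begin{theorem}\label{thm:main}
Let $k\geq0$ and $m,n\geq1$ be integers, and let $\mc C$ be an admissible $\E_{k+1}$-monoidal $\infty$-category, symmetric monoidal if $m>1$. Every $n$-partial $\E_m$-algebra $A$ in $\Alg_{\E_k}(\mc C)$ has an enveloping $\E_{k+m}$-algebra $\E A$. With modules and colimits taken in $\Alg_{\E_k}(\mc C)$, there are the following natural equivalences.
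\begin{enumerate}
\item If $m=1$, then for a right $\E A$-module $B$ and a left $\E A$-module $R$,
\[
 B\otimes_{\E A}R\simeq\colim_{[j]\in\Delta^{op}_{\leq n}}B\otimes A^{\otimes j}\otimes R\simeq\colim_{\varnothing\neq S\subset\{0,\dots,n\}}B\otimes A^{\otimes(|S|-1)}\otimes R,
\]
where the subsets are ordered by reverse inclusion.
\item If $\mc C$ is symmetric monoidal, then for a right $\partial\E A$-module $N$,
\[
 N\otimes_{\partial\E A}\E A\simeq\colim_{\mc I_{\leq n}}N\otimes A^{\otimes J}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:closed} and Theorem~\ref{thm:truncated} to $\mc V=\Alg_{\E_k}(\mc C)$. The second equivalence in (1) holds because the functor from nonempty subsets of $[n]$, under reverse inclusion, to $\Delta^{op}_{\leq n}$ is cofinal \cite[Lemma 1.2.4.17]{HA}.
\end{proof}

\begin{theorem}\label{thm:colimits}
Let $\mc C$ be as in Theorem~\ref{thm:main}, let $D$ be an $\E_{k+m}$-algebra, and let $N$ be coefficients for $D$ in $\Alg_{\E_k}(\mc C)$, of either kind. Then
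\[
 T(N,-)\co\Alg_{\E_{k+m}}(\mc C)_{/D}\to\Alg_{\E_k}(\mc C)_{N\br\unit/}
\]
preserves all colimits. For a map of $\E_k$-algebras $A\to D$, the $\E_k$-algebra $T(N,\E A)$ is the pushout of
\[
 N\br A\from N\br{S^{m-1}\odot A}\to N\br\unit.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cocontinuous} and Proposition~\ref{prop:pushout} to $\mc V=\Alg_{\E_k}(\mc C)$.
\end{proof}

\section{Special cases}\label{sec:cases}

\subsection{Unital actions}

When $m=n=1$, the hypotheses can be stated without mentioning $\E A$.

\begin{corollary}\label{cor:HL}
Let $\mc C$ be admissible $\E_{k+1}$-monoidal. Let $B\otimes A\to B$ and $A\otimes R\to R$ be maps of $\E_k$-algebras, with homotopies of $\E_k$-algebra maps from their restrictions along $\unit\to A$ to the identities. These extend uniquely to $\E A$-module structures, and $B\otimes_{\E A}R$ is the pushout of \eqref{eq:HL} in $\Alg_{\E_k}(\mc C)$.
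\end{corollary}

\begin{proof}
Embed $\mc V=\Alg_{\E_k}(\mc C)$ in $\mc W$, where $R$ has an endomorphism algebra \cite[\S 4.7.1]{HA}. Module structures on $R$ are algebra maps $\E A\to\End(R)$. These are the same as maps $A\to\End(R)$ under $\unit$, that is, unital actions. The same applies to $B$. Now take $n=1$ in Theorem~\ref{thm:main}.
\end{proof}

In the situation of \cite[Theorem 6.3]{HiL}, $B$ is an algebra in $\mc V$, and $\E_k$-algebras in $\LMod_B$ are left $B$-modules in $\mc V$. The forgetful functor $\LMod_B(\mc V)\to\mc V$ is conservative and preserves pushouts, because $B\otimes(-)$ preserves pushouts. So Corollary~\ref{cor:HL} implies that theorem.

\subsection{Skeleta}

Let $D$ be any $\E_{k+1}$-algebra, and let $G_nD$ be the enveloping algebra of its underlying $\A_n$-algebra in $\Alg_{\E_k}(\mc C)$. For $D$-modules $B$ and $R$, the composite of \eqref{eq:comparison} with the map induced by $G_nD\to D$ is an objectwise equivalence. Hence
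\[
 \colim_{\Delta^{op}_{\leq n}}\twobar(B,D,R)\simeq B\otimes_{G_nD}R.
\]
Every skeleton of the bar construction, formed in $\E_k$-algebras, is thus itself a relative tensor over an $\E_{k+1}$-algebra. In spaces, with $k=0$ and $B=R=\ast$, this says that the $n$th projective space of a monoid $D$ is the classifying space of $G_nD$.

\subsection{Cell attachments}

Let $D'$ be the pushout of an arbitrary diagram $D_1\from D_0\to D_2$ of $\E_{k+m}$-algebras, and let $N$ be coefficients for $D'$. By Theorem~\ref{thm:colimits}, $T(N,D')$ is the $\E_k$-pushout of
\[
 T(N,D_1)\from T(N,D_0)\to T(N,D_2).
\]
Suppose that $D_0\to D_2$ is the map $\E A\to\unit$ for an augmented $\E_k$-algebra $A$. Then $\E A$ acts on $N$ through its augmentation, so $T(N,\E A)\simeq N\br{\Sigma^mA}$, with the suspension formed in augmented $\E_k$-algebras. Therefore $T(N,D')$ is the $\E_k$-pushout of
\[
 T(N,D_1)\from N\br{\Sigma^mA}\to N\br\unit.
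\]
There is no hypothesis on $D_1$, so this can be iterated through any sequence of cell attachments.

\section{General pushouts}\label{sec:general}

\begin{theorem}\label{thm:general}
For $1\leq k\leq\infty$ the following are equivalent.
\begin{enumerate}
\item For every diagram $R\from A\to S$ of $\E_k$-ring spectra, with pushout $P$, there are $\E_1$-ring maps $R\from D\to S$ and an equivalence of $(R,S)$-bimodules $R\otimes_DS\simeq P$ taking $1\otimes1$ to $1$.
\item $k=1$ or $k=\infty$.
\end{enumerate}
\end{theorem}

We first set up the counterexample. Fix $2\leq k<\infty$, and identify rational spectra with $\Q$-modules. Let
\[
 R=\Q[x]/x^2,\qquad S=\Q[w],\qquad|x|=0,\quad|w|=2,
\]
and let $P$ be their coproduct as $\E_k$-ring spectra. It is rational, so it is also their coproduct as $\E_k$-algebras over $\Q$. Using the augmentations, put
\[
 M=P\otimes_S\Q,\qquad F=\Q\otimes_RP\otimes_S\Q.
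\]
The ring $\pi_*P$ is graded-commutative. It has a Browder bracket of degree $k-1$, given by the fundamental class of $\E_k(2)\simeq S^{k-1}$, and this bracket is a derivation in each variable \cite[Chapter III]{CLM}.

\begin{lemma}\label{lem:example}
The class $z=[w,x]\in\pi_{k+1}P$ satisfies $xz=0$ and has nonzero image in $\pi_{k+1}F$. Moreover $\pi_0F=\Q$, generated by the image of $1$, and $\pi_1F=0$.
\end{lemma}

\begin{proof}
We have $2xz=[w,x^2]=0$. For the other claims, we use that colimit-preserving symmetric monoidal functors preserve coproducts of $\E_k$-algebras and relative tensors.

All the objects involved are connective. The functor $\tau_{\leq1}$, from connective modules to $1$-truncated connective modules, is symmetric monoidal and preserves colimits. It inverts $S\to\Q$. Replacing $S$ by $\Q$ replaces $P$ by $R$, so $\tau_{\leq1}F\simeq\tau_{\leq1}(\Q\otimes_RR)=\Q$.

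Give $x$ weight $(1,0)$ and $w$ weight $(0,1)$, so that $P$ and $F$ become $\N^2$-graded. Discarding the weights outside $\{0,1\}^2$ is a symmetric monoidal localization. It inverts $\Free_{\E_k}(x)\to R$ and $\Free_{\E_k}(w)\to S$, and hence also $\Free_{\E_k}(x,w)\to P$. So in these weights $\pi_*P$ has basis $1$, $x$, $w$, $xw$, $z$.

Let $K$ be the cofiber of the bimodule map $R\otimes S\to P$. It vanishes in weights $(0,0)$, $(1,0)$ and $(0,1)$, and its homotopy in weight $(1,1)$ has the image of $z$ as a basis. The map $K\to\Q\otimes_RK\otimes_S\Q$ is therefore an equivalence in weight $(1,1)$. Thus $z$ has nonzero image under $P\to\Q\otimes_RK\otimes_S\Q$, and this map factors through $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $k=\infty$ we take $D=A$. For $k=1$, Land and Tamme construct an $\E_1$-ring $D$ with underlying spectrum $R\times_{S\otimes_AR}S$ and with ring maps to $R$ and $S$. They show that the canonical bimodule map $R\otimes_DS\to P$ is an equivalence \cite[Theorems 1.1 and B]{LT}.

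Let $2\leq k<\infty$, take $A$ to be the sphere and $R$, $S$ as above, and suppose that $D$ exists. Write $\Q_R$ and $\Q_S$ for $\Q$ as a right $D$-module through $R$ and as a left $D$-module through $S$. Then
\[
 M\simeq R\otimes_D\Q_S,\qquad F\simeq\Q_R\otimes_D\Q_S,
\]
the first as left $R$-modules. By adjunction there is an equivalence of mapping spectra
\[
 \Hom(F,\Q)\simeq\Hom_D\bigl(\Q_R,\Hom(\Q_S,\Q)\bigr).
\]
By Lemma~\ref{lem:example}, some functional on $\pi_0F$ takes $1\otimes1$ to $1$. The corresponding map of right $D$-modules $\Q_R\to\Hom(\Q_S,\Q)$ is an equivalence. Hence
\[
 \pi_{-1}\Hom_D(\Q_R,\Q_R)\cong\Hom(\pi_1F,\Q)=0.
\]

It follows that the cofiber sequence of right $R$-modules
\[
 \Q\xrightarrow{\ x\ }R\to\Q
\]
splits after restriction to $D$. Tensoring this sequence over $R$ with $M$ gives a cofiber sequence
\[
 F\xrightarrow{\ i\ }M\xrightarrow{\ q\ }F
\]
in which $i\circ q$ is multiplication by $x$. Since $M\simeq R\otimes_D\Q_S$, the latter sequence is also obtained by tensoring the former over $D$ with $\Q_S$. So it splits, and $i$ is injective on homotopy groups.

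Let $\bar z\in\pi_{k+1}M$ be the image of $z$. By Lemma~\ref{lem:example} we have $q(\bar z)\neq0$, while $i(q(\bar z))=x\bar z=0$. This is a contradiction.
\end{proof}

\end{document}
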